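\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\carre}{\hfill$\Box$}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{The Fefferman-Phong inequality\\ in large dimension and in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove the Fefferman-Phong inequality for the Weyl calculus in Wiener spaces. If the derivatives of a nonnegative symbol are controlled by a trace class quadratic form $Q$, its Weyl operator is bounded below by $-O((h\Tr Q)^2)$. The previously known lower bound was of order $h$. The result comes from a finite dimensional inequality with a universal constant and four derivatives of the symbol. In particular, with $n$ degrees of freedom, the best constant in the semiclassical Fefferman-Phong inequality has order exactly $n^2$. The proof follows the Wigner function along the heat flow. It uses no induction on the dimension and no decomposition of the symbol into squares.
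\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Statement of the main results.}\label{s1}

A quantized bosonic field has infinitely many degrees of freedom, and its phase space is $H^2$, where $H$ is a real separable Hilbert space. Amour, Jager and Nourrigat \cite{AJN} have built a Weyl calculus on this phase space, with operators acting in $L^2(B,\mu_{B,h/2})$. Here $(i,H,B)$ is an abstract Wiener space and $\mu_{B,h/2}$ is its Gaussian measure of variance $h/2$. The Calder\'on-Vaillancourt theorem, the Beals characterization and the stability under composition are available in this calculus (\cite{AJN}, \cite{ALN1}, \cite{ALN2}), and Jager \cite{J} has proved a G\aa rding inequality: a nonnegative symbol has an operator bounded below by $-Ch$.

In finite dimension, the theorem of Fefferman and Phong \cite{FP} improves $-Ch$ to $-Ch^2$, and this power is optimal. We show here that it holds in infinite dimension. We begin with the classes of symbols.

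A quadratic form is identified with the corresponding symmetric bilinear form and selfadjoint operator. If $Q$ is a nonnegative quadratic form, we write $|y|_Q=Q(y)^{1/2}$. For a $k$-linear form $T$, we denote by $\Vert T\Vert_Q$ the least constant $C$ such that $|T(y_1,\dots,y_k)|\leq C|y_1|_Q\cdots|y_k|_Q$. For a function $F$, we set
$$ N_{k,Q}(F)=\sup_X\Vert d^kF(X)\Vert_Q .$$

\begin{defi}\label{d1.1}
i) (\cite{ALN2}) Let $Q\geq0$ be a trace class quadratic form on $H^2$. A smooth function $F$ on $H^2$ is in $S(H^2,Q)$ if $\sup_{k\geq0}N_{k,Q}(F)$ is finite.

ii) (\cite{AJN}, \cite{ALN1}) Fix a Hilbert basis of $H$ contained in the dual $B'\subset H$, and let $(x_j,\xi_j)$ be the corresponding coordinates. Let $\varepsilon=(\varepsilon_j)$ be a sequence of nonnegative numbers. A function $F$ is in $S_r(M,\varepsilon)$ if, for all finitely supported multi-indices with $\alpha_j,\beta_j\leq r$, the derivative $\partial_x^\alpha\partial_\xi^\beta F$ is continuous on $H^2$ and bounded by $M\prod_j\varepsilon_j^{\alpha_j+\beta_j}$.
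\end{defi}

A function $F$ having a stochastic extension in $L^2$ defines a quadratic form $Q_h^{weyl}(F)$ on the dense space ${\cal P}$ of polynomials (see Section \ref{s2.B}). Such an extension exists if $F$ is in $S(H^2,Q)$, or in $S_2(M,\varepsilon)$ with $\varepsilon$ summable, and the form is then that of a bounded operator $Op_h^{weyl}(F)$ (\cite{ALN2}, \cite{AJN}). In the second case, Theorem 1.4 of \cite{AJN} gives, for $0<h\leq1$,
\be\label{CV} \Vert Op_h^{weyl}(F)\Vert\leq M\,\Pi_h(\varepsilon),\qquad \Pi_h(\varepsilon)=\prod_j(1+81\pi hS_\varepsilon\varepsilon_j^2),\ee
where $S_\varepsilon=\sup_j\max(1,\varepsilon_j^2)$.

\begin{theo}\label{t1.2}
There is a universal constant $K$ with the following properties. Let $F$ be a nonnegative function on $H^2$.

i) Suppose that $F$ is smooth, has a stochastic extension in $L^2$, and satisfies $N_{k,Q}(F)\leq M$ for all $k\geq4$, where $Q\geq0$ is trace class. Then, for all $h>0$ and $f\in{\cal P}$,
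\be\label{1.2} Q_h^{weyl}(F)(f,f)\geq-KM\,(h\Tr Q)^2\,e^{h\Tr Q/4}\,\Vert f\Vert^2.\ee
In particular, this bounds $Op_h^{weyl}(F)$ from below for every $F\geq0$ in $S(H^2,Q)$.

ii) If $F$ is in $S_6(M,\varepsilon)$, with $\varepsilon$ summable, then, for $0<h\leq1$,
\be\label{1.3} Op_h^{weyl}(F)\geq-KMh^2\Big(\sum_j\varepsilon_j\Big)^4\,\Pi_h(\varepsilon).\ee
\end{theo}

Applying the theorem to $\sup|F|\pm F$ gives $\Vert Op_h^{weyl}(F)\Vert\leq\sup|F|+O(h^2)$ for real symbols in either class.

Theorem \ref{t1.2} will be deduced from the following result, where $Op_h^{AW}$ is the anti-Wick quantization and $\Delta$ is the Laplacian of $\R^{2n}$.

\begin{theo}\label{t1.3}
There is a universal constant $K$ with the following property. Let $n\geq1$, $h>0$, and let $Q\geq0$ be a quadratic form on $\R^{2n}$. Let $F\in C^4(\R^{2n})$ be nonnegative, with $N_{4,Q}(F)\leq M$. Then, as quadratic forms on ${\cal S}(\R^n)$,
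\be\label{1.4} Op_h^{AW}\Big(F-\frac h4\Delta F\Big)\geq-KM(h\Tr Q)^2.\ee
If moreover $Op_h^{weyl}(\Delta^2F)$ is bounded in $L^2(\R^n)$, then
\be\label{1.5} Op_h^{weyl}(F)\geq-KM(h\Tr Q)^2-\frac{h^2}{32}\Vert Op_h^{weyl}(\Delta^2F)\Vert.\ee
\end{theo}

For the Euclidean form $Q=I$ on $\R^{2n}$, the lower bounds (\ref{1.2}) and (\ref{1.4}) have order $n^2h^2$ when $nh\leq1$. This cannot be improved.

\begin{theo}\label{t1.4}
i) For every $Q\neq0$, the best constant $K$ in (\ref{1.4}) is at least $1/96$.

ii) There is a universal $c>0$ such that, for each $n\geq3$, one can find $F\geq0$ on $\R^{2n}$, with $N_{k,I}(F)\leq1$ for all $k\geq0$, which satisfies, for all sufficiently small $h$,
$$ \inf{\rm spec}\ Op_h^{weyl}(F)\leq-c\,n^2h^2 .$$
\end{theo}

Thus $\Tr Q$ cannot be replaced in (\ref{1.2}) by any Schatten norm $(\Tr Q^p)^{1/p}$ with $p>1$.

In a fixed dimension, the Fefferman-Phong inequality has been revisited by H\"ormander \cite{HO}, Bony \cite{BO}, Tataru \cite{T}, Lerner and Morimoto \cite{LM}, Boulkhemair \cite{BOU} and Deng \cite{D}. The closest work to Theorem \ref{t1.3} is \cite{LM}, from which we take the idea of working with the operator in (\ref{1.4}); see also \cite{KL} for this operator. All the proofs known to us rely on a Calder\'on-Zygmund decomposition and an induction on the number of variables, either directly or in order to write the symbol as a sum of squares. Their constants depend on $n$, and we know of no earlier polynomial bound. What is new in Theorem \ref{t1.3} is that $K$ does not depend on $n$ or $Q$.

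Our argument is different. Let $\rho_s$ be the heat evolution of the Wigner function of a state, taken at times where it is positive. We expand the symbol at the point $m=z+s\nabla\log\rho_s(z)$, where $z$ has the law $\rho_s$. The term of order zero is nonnegative, and it absorbs the terms of order two and three after an integration in $s$. The expression of $m$ is Tweedie's formula for a conditional mean (see \cite{EF}), and its evolution in $s$ is the martingale property used in Eldan's stochastic localization \cite{EL}. Here they are applied to a signed density.

Section \ref{s2} collects the facts we need about the quantizations. In Section \ref{s3}, Theorems \ref{t1.2} and \ref{t1.3} are reduced to three propositions, which are proved in Sections \ref{s4} to \ref{s7}. Theorem \ref{t1.4} is proved in Section \ref{s8}. Section \ref{s9} gives an application to the approximation of quantum expectations by probability measures.

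\section{Weyl and anti-Wick quantizations.}\label{s2}

\subsection{Finite dimension.}\label{s2.A}

The Wigner function of $\psi\in{\cal S}(\R^n)$ is the real Schwartz function
\be\label{2.1} W_\psi(x,\xi)=(2\pi)^{-n}\int_{\R^n}e^{-iy\cdot\xi}\,\psi(x+hy/2)\,\overline{\psi(x-hy/2)}\,dy.\ee
Its integral is $\Vert\psi\Vert^2$. Let $H_t=e^{t\Delta/2}$ be the convolution with the Gaussian of variance $t$. For $F$ of polynomial growth,
$$ \langle Op_h^{weyl}(F)\psi,\psi\rangle=\int FW_\psi,\qquad Op_h^{AW}(F)=Op_h^{weyl}(H_{h/2}F).$$
If $\Psi_{X,h}$ is the coherent state centered at $X$, then $H_{h/2}W_\psi(X)=(2\pi h)^{-n}|\langle\psi,\Psi_{X,h}\rangle|^2$. Hence $\Vert Op_h^{AW}(F)\Vert\leq\sup|F|$, and
\be\label{2.2} H_sW_\psi\geq0,\qquad s\geq h/2.\ee
If $F$ is $C^4$ with bounded fourth derivatives, then
\be\label{2.3} \frac d{dt}H_t\Big(F-\frac t2\Delta F\Big)=-\frac t4H_t\Delta^2F.\ee
Finally, take $h=1$ and set $J(x,\xi)=(\xi,-x)$. For $\ell\in\R^{2n}$ and real $\alpha,\beta$, let $\varphi=Op_1^{weyl}(\ell\cdot X-\alpha-i\beta)\psi$. The composition formula with a linear symbol, applied on each side of $W_\psi$, gives
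\be\label{2.4} W_\varphi=\Big[(\ell\cdot X-\alpha)^2+\big(\beta+\tfrac12\partial_{J\ell}\big)^2\Big]W_\psi .\ee

\subsection{Wiener spaces.}\label{s2.B}

We follow \cite{AJN} (Section 1) and \cite{ALN2} (Section 2). Each $e\in H$ defines a Gaussian variable $\ell_e$ on $B$. If $E\subset H$ has finite dimension and orthonormal basis $(e_j)$, we set $P_E=\sum\ell_{e_j}e_j$. The corresponding map from $B^2$ to $E^2$ has the same name. A function $F$ on $H^2$ has the stochastic extension $\widetilde F$ in $L^2$ if $F\circ P_{E_n}\to\widetilde F$ in $L^2(B^2,\mu_{B^2,h/2})$, for every increasing sequence $(E_n)$ of finite dimensional subspaces with dense union.

The space ${\cal P}$ consists of the functions $f=\widehat f\circ P_E$, with $\widehat f$ a polynomial on some $E$. For such an $f$, the Schwartz function
$$\psi_E(x)=(\pi h)^{-\dim E/4}e^{-|x|^2/2h}\widehat f(x)$$
on $E$ has the same $L^2$ norm as $f$. The density of $W_{\psi_E}$ with respect to $\mu_{E^2,h/2}$ is a polynomial. Its composition with $P_E$ is a square integrable function ${\cal W}_f$ on $B^2$, which is unchanged when $E$ is enlarged. By definition,
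$$ Q_h^{weyl}(F)(f,f)=\int_{B^2}\widetilde F\,{\cal W}_f\,d\mu_{B^2,h/2}.$$
Therefore, if $(E_n)$ is as above and $E\subset E_n$ for large $n$,
\be\label{2.5} Q_h^{weyl}(F)(f,f)=\lim_{n\to\infty}\langle Op_h^{weyl}(F|_{E_n^2})\psi_{E_n},\psi_{E_n}\rangle.\ee

\section{Reduction to three finite dimensional estimates.}\label{s3}

We first check that (\ref{1.4}) implies the other assertions of Theorems \ref{t1.2} and \ref{t1.3}. By (\ref{2.3}),
\be\label{3.0} Op_h^{weyl}(F)=Op_h^{AW}\Big(F-\frac h4\Delta F\Big)+\frac14\int_0^{h/2}t\,Op_h^{weyl}(H_t\Delta^2F)\,dt.\ee
Translating a symbol conjugates its operator by a unitary operator, so $H_t$ does not increase the operator norm. This gives (\ref{1.5}).

Let $F$ be as in Theorem \ref{t1.2} i), and restrict $F$ and $Q$ to $E_n^2$. This does not increase the trace. On the Banach space $S(E_n^2,Q)$, normed by $\sup_kN_{k,Q}$, the operator $\Delta$ has norm at most $\Tr Q$. Hence $\Delta^2F=H_{h/2}\Phi$, where $\Phi=\sum_k(-h/4)^k\Delta^{k+2}F/k!$, and
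$$\Vert Op_h^{weyl}(\Delta^2F)\Vert\leq\sup|\Phi|\leq M(\Tr Q)^2e^{h\Tr Q/4}.$$
Now (\ref{1.2}) follows from (\ref{1.5}) and (\ref{2.5}).

For point ii), let $E_n$ be spanned by the first $n$ vectors of the basis. Set $\tau=2\sum_j\varepsilon_j$ and $Q=\sum_{j\leq n}\varepsilon_j(x_j^2+\xi_j^2)$. Then $\Tr Q\leq\tau$, and the Cauchy-Schwarz inequality gives $N_{4,Q}(F|_{E_n^2})\leq M\tau^2$. The function $\Delta^2(F|_{E_n^2})$ is in $S_2(M\tau^4,\varepsilon)$, so (\ref{CV}) applies to it. Thus (\ref{1.5}) and (\ref{2.5}) prove (\ref{1.3}) on the polynomials in the coordinates, which form a dense subspace.

It remains to prove (\ref{1.4}). Replacing $Q$ by $Q+\delta I$ and letting $\delta\to0$, we may suppose that $Q$ is positive definite. We may also take $M>0$. We then replace $Q$ by $Q/\Tr Q$, and $F$ by $a(X)=F(\sqrt hX)/(M(h\Tr Q)^2)$. Therefore, until the end of Section \ref{s7}, we assume that
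\be\label{3.1} h=1,\qquad Q>0,\qquad\Tr Q=1,\qquad a\geq0,\qquad N_{4,Q}(a)\leq1.\ee
{\it The letter $C$ and the notation $O(\cdot)$ always refer to universal constants.} We set $u=\sqrt{1+a}$.

\begin{prop}\label{p3.1}
There is a universal constant $\kappa\geq2$ such that the following holds at every point $X$.

i) We have $d^2u(X)+\kappa Q\geq Q$. Consequently, the quadratic form
\be\label{3.2} G_X=d^2a(X)+2\kappa u(X)Q=2\,du\otimes du+2u\,(d^2u+\kappa Q)\ee
is positive definite, and $|du(X)(y)|\leq|y|_{G_X}$.

ii) With $G=G_X$, the trilinear form $T=C^{-1}d^3a(X)$ satisfies
\be\label{3.3} |T(y_1,y_2,y_3)|\leq|y_1|_G|y_2|_Q|y_3|_Q+|y_1|_Q|y_2|_G|y_3|_Q+|y_1|_Q|y_2|_Q|y_3|_G.\ee

iii) For all $Y$, we have $|Y-X|_{G_X}^2\leq C\big(u(X)^2+u(Y)^2+|Y-X|_Q^4\big)$.
\end{prop}

Fix $\psi\in{\cal S}(\R^n)$ with $\Vert\psi\Vert=1$, and set $\rho_s=H_sW_\psi$. We have to bound from below
$$ L=\int\rho_{1/2}\,\Big(a-\frac14\Delta a\Big).$$
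For $s\in[1,2]$, the function $\rho_s$ is a smooth, strictly positive probability density. We define
\be\label{3.4} v(z)=\nabla\log\rho_s(z),\qquad m(z)=z+s\,v(z).\ee
For a function of $z$, the symbol $\E$ denotes the integral against $\rho_s$. The dependence on $s$ is usually omitted. Set
$$ {\cal A}(s)=\E\,u(m)^2,\qquad{\cal B}(s)=\E\sum_{j=1}^{2n}|\partial_jm|_Q^2,\qquad{\cal D}(s)=\E\sum_{j=1}^{2n}|\partial_jm|_{G_m}^2.$$
Note that ${\cal A}=1+\E\,a(m)\geq1$.

\begin{prop}\label{p3.2}
The functions ${\cal A}$, ${\cal B}$, ${\cal D}$ are bounded on $[1,2]$ and, on this interval,
\be\label{3.5} L\geq{\cal A}-C\big(\sqrt{\cal A}+{\cal B}+\sqrt{\cal D}\big).\ee
\end{prop}

\begin{prop}\label{p3.3}
We have
$$\int_1^2{\cal B}(s)\,ds\leq C,\qquad\int_1^2(s-1)^2{\cal D}(s)\,ds\leq C\int_1^2(s-1){\cal A}(s)\,ds.$$
\end{prop}

These propositions imply (\ref{1.4}). Indeed, set ${\cal I}=\int_1^2(s-1){\cal A}\,ds$, which is finite. Multiply (\ref{3.5}) by $s-1$ and integrate. By Proposition \ref{p3.3} and the Cauchy-Schwarz inequality,
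$$ \frac L2\geq{\cal I}-C\sqrt{\cal I}-C\geq-\frac{C^2}4-C .$$
\carre

\section{Proof of Proposition \ref{p3.1}.}\label{s4}

The argument takes place on lines, which is why the constants are universal. Inequalities of this kind also appear in the usual proofs (\cite{HO}, \cite{LM}).

Let $|y|_Q=1$, $r=u(X)^{1/2}$ and $\varphi(t)=r^{-4}u(X+rty)^2$. Then $\varphi\geq0$, $\varphi(0)=1$ and $|\varphi^{(4)}|\leq1$. If $\alpha,\beta,\gamma$ are the first three derivatives of $\varphi$ at $0$, Taylor's formula at $\pm t$ gives
\be\label{4.1} |\alpha t+\gamma t^3/6|\leq1+\beta t^2/2+t^4/24,\qquad t\in\R.\ee
Taking $t=1$ shows that $b=\beta+4\geq1$. For $t=b^{-1/2}$ and $t=b^{-1/2}/2$, the right hand side is at most $2$. Eliminating $\gamma$ between these two inequalities gives $|\alpha|\leq6\sqrt b$. Taking $t=\sqrt b$ then gives $|\gamma|\leq48\sqrt b$. Finally, for $t=\alpha/b$,
$$ \frac{\alpha^2}b\leq1+\frac{\alpha^2}{2b}+\frac Cb,$$
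whence $\alpha^2\leq2\beta+C$.

{\it Point i).} We have $d^2u(X)(y,y)=(\sqrt\varphi)''(0)=\beta/2-\alpha^2/4\geq-C$. This determines $\kappa$.

{\it Point ii).} Since $\kappa\geq2$, we have $|y|_G^2=r^2(\beta+2\kappa)\geq r^2b$. Also $d^3a(X)(y,y,y)=r\gamma$. By homogeneity, for every $y$,
$$|d^3a(X)(y,y,y)|\leq48\,|y|_G\,|y|_Q^2.$$
To obtain (\ref{3.3}), normalize $|y_j|_Q=1$ and use the polarization formula, which involves the vectors $\pm y_1\pm y_2\pm y_3$.

{\it Point iii).} A polynomial $P$ of degree at most $3$, nonnegative on $[-1,2]$ and vanishing at $0$ and $1$, has two double roots and is zero. By compactness, every polynomial of degree at most $3$ which is nonnegative on $[-1,2]$ therefore satisfies $|P''(0)|\leq C(P(0)+P(1))$. Let $\delta=|Y-X|_Q$. On $[-1,2]$, the function $a(X+t(Y-X))$ differs by at most $\delta^4$ from its Taylor polynomial $P_0$ of degree $3$ at $0$. Taking $P=P_0+\delta^4$, we obtain
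$$ d^2a(X)(Y-X,Y-X)\leq C\big(a(X)+a(Y)+\delta^4\big).$$
Since $2u(X)\delta^2\leq u(X)^2+\delta^4$, the proof is complete. \carre

\section{Two multilinear estimates.}\label{s5}

For two tensors of the same order, $T:S$ is the sum of the products of their components in a Euclidean orthonormal basis. The Hilbert-Schmidt norm $\Vert\cdot\Vert_{HS}$ also refers to the Euclidean structure. In this section, $G$ and $Q$ are arbitrary positive definite forms on a Euclidean space. They need not commute.

\begin{lemm}\label{l5.1}
Let $T$ be a symmetric trilinear form satisfying (\ref{3.3}). Let $S$ be a symmetric tensor of order $3$, and let $S_{jk}$ be the vector with components $(S_{ijk})_i$. Then
$$ |T:S|\leq C\,\Tr Q\ \Big(\sum_{j,k}|S_{jk}|_G^2\Big)^{1/2}.$$
\end{lemm}

{\it Proof.} Both sides are independent of the orthonormal basis, and we shall construct a suitable one. Increasing $G$ by a factor at most $4$, we may suppose that its eigenvalues are integer powers of $4$. For $k\in\Z$, let $V_k=\ker(G-4^k)$ and $V_{\geq k}=\bigoplus_{k'\geq k}V_{k'}$.

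For $l\in\Z$, let $\nu(k,l)$ be the number of eigenvalues $\geq4^{-l}$ of the restriction to $V_{\geq k}$ of the form $G^{-1/2}QG^{-1/2}$. Summing a geometric series for each eigenvalue, we get
$$\sum_l4^{-l}\nu(k,l)\leq\frac43\sum_{k'\geq k}4^{-k'}\Tr(Q|_{V_{k'}}).$$
It follows that
\be\label{5.1} \sum_{k,l}4^{k-l}\nu(k,l)\leq\frac{16}9\Tr Q.\ee

Fix $l$. By descending induction on $k$, choose a subspace $U_{k,l}\subset V_{\geq k}$ containing $U_{k+1,l}$, which is maximal among the subspaces of $V_{\geq k}$ where $G-4^lQ$ is positive definite. By Sylvester's law of inertia, its codimension in $V_{\geq k}$ is $\nu(k,l)$. Set
$$ Y_{k,l}=V_k\cap\bigcap_{l'\leq l}U_{k,l'},\qquad Y_l=\bigoplus_kY_{k,l}.$$
As $l$ increases, $Y_{k,l}$ decreases from $V_k$ to $\{0\}$. Its codimension in $V_k$ is at most $\sum_{l'\leq l}\nu(k,l')$. Since the $U_{k,l}$ are nested in $k$, the whole sum $Y_l$ is contained in one of them. Hence
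\be\label{5.2} 2^l|y|_Q\leq|y|_G,\qquad y\in Y_l.\ee

Choose an orthonormal basis $(f_j)$, each $f_j$ lying in the orthogonal complement of $Y_{k_j,l_j+1}$ in $Y_{k_j,l_j}$ for some pair $(k_j,l_j)$. Number it so that $l_j$ is nondecreasing, and set $q_j=2^{k_j-l_j}$. Then $|f_j|_G=2^{l_j}q_j$, and $|f_j|_Q\leq q_j$ by (\ref{5.2}). By (\ref{5.1}),
$$ \sum_jq_j^2\leq\sum_{k,l}4^{k-l}\sum_{l'\leq l+1}\nu(k,l')\leq10\,\Tr Q.$$

Let $y$ be in the span of the $f_i$ with $i\geq\max(j,j')$. Then $y\in Y_{l_j}\cap Y_{l_{j'}}$, so (\ref{3.3}) and (\ref{5.2}) give $|T(y,f_j,f_{j'})|\leq3\,q_jq_{j'}|y|_G$. Since $G$ is diagonal in our basis, this means that
$$ \sum_{i\geq\max(j,j')}4^{-k_i}T_{ijj'}^2\leq9\,q_j^2q_{j'}^2.$$
The symmetry of $T$ and $S$ allows us to put the largest index first. Therefore
$$ |T:S|\leq3\sum_{j,j'}\ \sum_{i\geq\max(j,j')}|T_{ijj'}S_{ijj'}|\leq9\Big(\sum_jq_j^2\Big)\Big(\sum_{i,j,j'}4^{k_i}S_{ijj'}^2\Big)^{1/2}.$$
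\carre

The next lemma is a Hilbert-Schmidt variant of the Lipschitz estimate of Phillips and Sarason \cite{PS} for the square root of a matrix.

\begin{lemm}\label{l5.2}
Let $R$ be a quadratic form such that $|R(y)|\leq\theta|y|_G|y|_Q$ for all $y$. Then the derivative $A'$ of $(G+tR)^{1/2}$ at $t=0$ satisfies $\Vert A'\Vert_{HS}^2\leq\theta^2\Tr Q$.
\end{lemm}

{\it Proof.} In an orthonormal basis where $G={\rm diag}(g_i)$, we have $A'_{ij}=R_{ij}/(\sqrt{g_i}+\sqrt{g_j})$. Set $S_{ij}=R_{ij}/(g_i+g_j)$. Then
$$\Vert A'\Vert_{HS}^2\leq R:S=2\Tr(SGS).$$
Let $(f_i)$ be an orthonormal basis with $Sf_i=\sigma_if_i$. We have
$$ R:S=\sum_i\sigma_iR(f_i)\leq\theta\sum_i|Sf_i|_G|f_i|_Q\leq\theta\,(\Tr SGS)^{1/2}(\Tr Q)^{1/2}.$$
Thus $R:S\leq\theta^2\Tr Q/2$. \carre

\section{Proof of Proposition \ref{p3.2}.}\label{s6}

\subsection{Moments.}\label{s6.A}

Let $s\in[1,2]$ and $\sigma=s-1/2\in[1/2,3/2]$. Take independent random vectors $Z_0$ and $g$, where $Z_0$ has density $\rho_{1/2}$ and $g$ is centered Gaussian with covariance $\sigma I$. Then $Z=Z_0+g$ has density $\rho=\rho_s$. We regard functions of $z$ as functions of $Z$, so that $\E$ is the usual expectation.

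Each quotient $\partial^\gamma\rho/\rho$ is the conditional expectation, given $Z$, of a polynomial in $g$. Hence $Z$, $v$ and all the derivatives of $v$ have moments of every order, uniformly in $s\in[1,2]$. The functions $a$ and $u$ and their derivatives up to order $4$ have polynomial growth. This shows that ${\cal A}$, ${\cal B}$, ${\cal D}$ are bounded. It also justifies all the integrations by parts below, since the vector fields involved and their divergences are integrable.

These qualitative bounds depend on $n$ and $\psi$, and we also need uniform ones. Differentiating the convolution gives, with $\overline g=g-\E[g|Z]$,
$$ v=-\frac1\sigma\E[g|Z],\qquad\nabla v=\frac1{\sigma^2}\E[\overline g\otimes\overline g|Z]-\frac1\sigma I,\qquad\nabla^2v=-\frac1{\sigma^3}\E[\overline g^{\,\otimes3}|Z].$$
Let $\Vert S\Vert_*=\sup\{|T:S|,\ \Vert T\Vert_Q\leq1\}$. Then $\Vert y_1\otimes\dots\otimes y_k\Vert_*\leq\prod|y_j|_Q$ and $\Vert I\Vert_*\leq\Tr Q=1$. Moreover, $|g|_Q^2$ is a convex combination of squares of Gaussian variables of variance $\sigma$. By Jensen's inequality, there are constants $C_p$, depending only on $p\geq1$, such that
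\be\label{6.1} \E\big[\,|g|_Q^p+|v|_Q^p+\Vert\nabla v\Vert_*^p+\Vert\nabla^2v\Vert_*^p\,\big]\leq C_p.\ee
The same bounds hold for the tensors $\nabla m=I+s\nabla v$ and $\nabla^2m=s\nabla^2v$. Both are symmetric, because $m$ is a gradient.

\subsection{First step: expansion at the point $m$.}\label{s6.B}

\begin{lemm}\label{l6.1}
We have
\be\label{6.2} L=\E\,a(m)+\frac s2\,\E\big[d^2a(m):\nabla m\big]+\frac{s^2}6\,\E\big[d^3a(Z):\nabla^2m\big]+O(1).\ee
\end{lemm}

To see where this formula comes from, consider the signed density $W_\psi(X)e^{-|z-X|^2/2s}$, normalized to have mass one. Its mean is $m(z)$, and its centered moments of order two and three are $s\nabla m(z)$ and $s^2\nabla^2m(z)$.

{\it Proof.} By (\ref{3.1}), we have $\Vert d^2\Delta a\Vert_Q\leq1$ and $|\Delta^2a|\leq1$. Thus (\ref{2.3}) gives
\be\label{6.3} L=\E\Big[a-\frac s2\Delta a\Big]+O(1).\ee
Here and below, $a$ and its derivatives are taken at $Z$ when no point is indicated. By Taylor's formula,
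\begin{align*}
a(m)&=a+s\,da(v)+\frac{s^2}2d^2a(v,v)+\frac{s^3}6d^3a(v,v,v)+O(|v|_Q^4),\\
d^2a(m):\nabla m&=\Delta a+s\,d^2a:\nabla v+s\,d\Delta a(v)+s^2d^3a:(v\otimes\nabla v)+O(|v|_Q^2\Vert\nabla m\Vert_*).
\end{align*}
The remainders have expectation $O(1)$ by (\ref{6.1}). We have $\nabla\rho=\rho v$ and $\nabla^2\rho=\rho(v\otimes v+\nabla v)$, while $\nabla^3\rho$ is the symmetrization of $\rho(v^{\otimes3}+3v\otimes\nabla v+\nabla^2v)$. Hence, up to $O(1)$, the sum of the three expectations in (\ref{6.2}) equals
$$ \int\Big[\Big(a+\frac s2\Delta a\Big)\rho+s\nabla a\cdot\nabla\rho+\frac{s^2}2\big(d^2a:\nabla^2\rho+\nabla\Delta a\cdot\nabla\rho\big)+\frac{s^3}6d^3a:\nabla^3\rho\Big].$$
We integrate by parts. The term $s\nabla a\cdot\nabla\rho$ gives $-s\,\E\Delta a$, and the two terms in $s^2$ cancel. The last term gives $-(s^3/6)\,\E[d^2\Delta a:(v\otimes v+\nabla v)]$, which is $O(1)$ by (\ref{6.1}). We conclude with (\ref{6.3}). \carre

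\subsection{Second step: the term of order three.}\label{s6.C}

\begin{lemm}\label{l6.2}
We have $\big|\E[d^3a(Z):\nabla^2m]\big|\leq C\sqrt{\cal A}$.
\end{lemm}

{\it Proof.} Let $g'$ be a copy of $g$ independent of $(Z_0,g)$, and set $Z'=Z_0+g'$ and $m'=m(Z')$. Then $Z'$ has the same law as $Z$, and
$$Z-m'=g-g'-s\,v(Z'),\qquad m-m'=Z-m'+s\,v(Z).$$
By (\ref{6.1}), the moments of $|Z-m'|_Q$ and $|m-m'|_Q$ are universally bounded. Since $\Vert d^3a(Z)-d^3a(m')\Vert_Q\leq|Z-m'|_Q$, we obtain
$$ \E[d^3a(Z):\nabla^2m]=\E[d^3a(m'):S]+O(1),\qquad S=\E_g\nabla^2m(Z_0+g).$$
Here $\E_g$ is the integration in $g$ alone, for which $m'$ is a constant. The tensor $S$ is symmetric. Two Gaussian integrations by parts give, almost surely,
$$ S_{jk}=\sigma^{-2}\,\E_g\big[(m-m')(g_jg_k-\sigma\delta_{jk})\big].$$
The functions $g_jg_k/\sigma$ ($j<k$) and $(g_j^2-\sigma)/(\sqrt2\,\sigma)$ are orthonormal. Bessel's inequality, applied to each component of $G_{m'}^{1/2}(m-m')$, shows that
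$$ \sum_{j,k}|S_{jk}|_{G_{m'}}^2\leq2\sigma^{-2}\,\E_g|m-m'|_{G_{m'}}^2.$$
We apply Lemma \ref{l5.1} and Proposition \ref{p3.1} ii) at the point $m'$, and then Proposition \ref{p3.1} iii). This gives
$$ \E|d^3a(m'):S|\leq C\Big(\E\big[u(m)^2+u(m')^2+|m-m'|_Q^4\big]\Big)^{1/2}\leq C\sqrt{\cal A}.$$
Since ${\cal A}\geq1$, the lemma follows. \carre

\subsection{Third step: the term of order two.}\label{s6.D}

If $W_\psi$ were nonnegative, $s\nabla m$ would be a covariance matrix, hence nonnegative. The following uncertainty inequality is a substitute for this property.

\begin{lemm}\label{l6.3}
At every point, and for every $\ell\in\R^{2n}$,
$$ s\,\nabla m(\ell,\ell)\geq-\frac14\,\nabla v(J\ell,J\ell).$$
\end{lemm}

{\it Proof.} For a Schwartz function $W$, we have $H_s((\ell\cdot X)W)=(\ell\cdot z+s\partial_\ell)H_sW$. We apply $H_s$ to (\ref{2.4}) and use (\ref{2.2}). For all real $\alpha$ and $\beta$,
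\begin{align*}
0&\leq\rho^{-1}\Big[(\ell\cdot z-\alpha+s\partial_\ell)^2+\big(\beta+\tfrac12\partial_{J\ell}\big)^2\Big]\rho\\
&=(\ell\cdot m-\alpha)^2+s\nabla m(\ell,\ell)+\big(\beta+\tfrac12J\ell\cdot v\big)^2+\tfrac14\nabla v(J\ell,J\ell).
\end{align*}
At a given point, choose $\alpha$ and $\beta$ so that both squares vanish. \carre

We combine this with the weighted Bochner identity. For a $C^2$ vector field $V$, set $\delta V=\dv V+v\cdot V$. A direct computation gives
$$ \dv\Big(\rho\big[(\delta V)V-(V\cdot\nabla)V\big]\Big)=\rho\Big[(\delta V)^2+\nabla v(V,V)-\sum_{i,j}\partial_iV_j\,\partial_jV_i\Big].$$
Consequently, if $V$ and its first two derivatives have moments of every order,
\be\label{6.4} \E\,\nabla v(V,V)\leq\E\sum_j|\partial_jV|^2.\ee

\begin{lemm}\label{l6.4}
We have $\E[d^2a(m):\nabla m]\geq-C(\sqrt{\cal A}+{\cal B}+\sqrt{\cal D})$.
\end{lemm}

{\it Proof.} For a constant $\lambda\geq1$, set $\Gamma(z)=G_{m(z)}+\lambda Q$ and $A=\Gamma^{1/2}$. Let $(e_i)$ be the canonical basis. Since $\Gamma\geq Q>0$, the fields $V_i=JAe_i$ are $C^2$ and satisfy the moment condition for (\ref{6.4}). By Lemma \ref{l6.3} with $\ell=Ae_i$, and by (\ref{6.4}),
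\be\label{6.5} s\,\E[\Gamma:\nabla m]\geq-\frac14\sum_i\E\,\nabla v(V_i,V_i)\geq-\frac14\sum_j\E\Vert\partial_jA\Vert_{HS}^2.\ee
Write $m_j=\partial_jm$. Then
$$\partial_j\Gamma=d^3a(m)(m_j,\cdot,\cdot)+2\kappa\,du(m)(m_j)\,Q.$$
We use Proposition \ref{p3.1} i) and ii), together with $|y|_{G_m}\leq|y|_\Gamma$ and $|y|_Q\leq\lambda^{-1/2}|y|_\Gamma$. They give
$$ |\partial_j\Gamma(y,y)|\leq C\big(\lambda^{-1/2}|m_j|_{G_m}+|m_j|_Q\big)\,|y|_\Gamma\,|y|_Q.$$
By Lemma \ref{l5.2} and (\ref{6.5}), we obtain $\E[\Gamma:\nabla m]\geq-C({\cal D}/\lambda+{\cal B})$.

On the other hand, $d^2a(m)=\Gamma-(2\kappa u(m)+\lambda)Q$ and $|Q:\nabla m|\leq\Vert\nabla m\Vert_*$. By (\ref{6.1}) and the Cauchy-Schwarz inequality,
$$ \E[d^2a(m):\nabla m]\geq-C\big({\cal D}/\lambda+{\cal B}+\sqrt{\cal A}+\lambda\big).$$
We choose $\lambda=1+\sqrt{\cal D}$. \carre

Proposition \ref{p3.2} follows from Lemmas \ref{l6.1}, \ref{l6.2} and \ref{l6.4}.

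\section{Proof of Proposition \ref{p3.3}.}\label{s7}

The heat equation $\partial_s\rho=\frac12\Delta\rho$ gives $\partial_sv=\frac12\Delta v+(v\cdot\nabla)v$. By (\ref{3.4}), the pair $w=(m,v)$ then satisfies
$$\partial_sw=\frac12\Delta w+(v\cdot\nabla)w.$$
Let $\Phi$ be a $C^2$ function having polynomial growth, together with its first two derivatives. Writing $w_j=(m_j,v_j)$ for $\partial_jw$, we have
$$ \partial_s\big(\rho\,\Phi(w)\big)=\frac12\Delta\big(\rho\,\Phi(w)\big)-\frac\rho2\sum_jd^2\Phi(w)(w_j,w_j).$$
By Section \ref{s6.A}, every term is bounded in $L^1(\R^{2n})$, uniformly in $s\in[1,2]$. So $\E\,\Phi(w)$ is absolutely continuous in $s$, and
\be\label{7.1} \frac d{ds}\E\,\Phi(w)=-\frac12\,\E\sum_jd^2\Phi(w)(w_j,w_j).\ee

Take first $\Phi=|v|_Q^2$. By (\ref{7.1}) and (\ref{6.1}), we have $\int_1^2\E\sum_j|v_j|_Q^2\,ds\leq C$. Since $m_j=e_j+sv_j$,
\be\label{7.2} |m_j|_Q^2\leq2|e_j|_Q^2+8|v_j|_Q^2.\ee
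As $\sum_j|e_j|_Q^2=1$, this proves the first inequality of the proposition.

For the second one, take $\Phi=\Lambda^2$, where
$$\Lambda(m,v)=u(m)+8\kappa|v|_Q^2.$$
Set $\Lambda_j'=d\Lambda(w)(w_j)$, $\Lambda_j''=d^2\Lambda(w)(w_j,w_j)$ and $R=d^2u(m)+\kappa Q\geq0$. By (\ref{7.2}),
$$ \Lambda_j''=R(m_j)-\kappa|m_j|_Q^2+16\kappa|v_j|_Q^2\geq R(m_j)+8\kappa|v_j|_Q^2-2\kappa|e_j|_Q^2.$$
Since $du(m)(m_j)=\Lambda_j'-16\kappa Q(v,v_j)$ and $8\kappa|v|_Q^2\leq\Lambda$, we also have
$$ \big(du(m)(m_j)\big)^2\leq2(\Lambda_j')^2+64\kappa\Lambda|v_j|_Q^2.$$
Inserting these two inequalities in (\ref{3.2}), and using $u(m)\leq\Lambda$, we get
$$ |m_j|_{G_m}^2\leq4(\Lambda_j')^2+128\kappa\Lambda|v_j|_Q^2+2\Lambda R(m_j)\leq16\big((\Lambda_j')^2+\Lambda\Lambda_j''\big)+32\kappa\Lambda|e_j|_Q^2.$$
Let ${\cal F}(s)=\E\Lambda^2$. Since $\Lambda\geq1$, identity (\ref{7.1}) yields
$${\cal D}\leq-16{\cal F}'+32\kappa{\cal F}.$$
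We multiply by $(s-1)^2$ and integrate by parts. The boundary term $-16{\cal F}(2)$ is negative, so
$$ \int_1^2(s-1)^2{\cal D}\,ds\leq32(1+\kappa)\int_1^2(s-1){\cal F}\,ds.$$
Finally, ${\cal F}\leq C{\cal A}$ by (\ref{6.1}). This proves Proposition \ref{p3.3}, and with it Theorems \ref{t1.2} and \ref{t1.3}. \carre

\section{Optimality: proof of Theorem \ref{t1.4}.}\label{s8}

{\it Point i).} Let $\tau=\Tr Q$ and $F(X)=(Q(X)-h\tau/2)^2$, so that $N_{4,Q}(F)\leq24$. For $\psi=\Psi_{0,h}$, the density $H_{h/2}W_\psi$ is the centered Gaussian of covariance $hI$. The means of $F$ and $\Delta F$ for this density are $h^2(2\Tr(Q^2)+\tau^2/4)$ and $h(8\Tr(Q^2)+2\tau^2)$. The mean of $F-\frac h4\Delta F$ is therefore $-h^2\tau^2/4$.

{\it Point ii).} We first choose a cubic form by a standard random construction (see \cite{V}). Let $k=\lfloor n/3\rfloor\geq n/5$, and consider a trilinear form on $\R^k$ whose coefficients $\epsilon_{ijl}$ are independent random signs. At a given triple of unit vectors, its modulus exceeds $5\sqrt k$ with probability at most $2e^{-25k/2}$, by Hoeffding's inequality. The unit sphere has a $1/6$-net of at most $13^k$ points, and the norm of the form is at most twice its maximum on triples from the net. Since $2\cdot13^{3k}e^{-25k/2}<1$, some choice of signs gives a norm at most $10\sqrt k$. With these signs, set
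$$ p(x)=\frac1{10\sqrt k}\sum_{i,j,l\leq k}\epsilon_{ijl}\,x_i\,x_{k+j}\,x_{2k+l},\qquad x\in\R^n.$$
Then, with $c_0=1/5000$,
\be\label{8.1} \Delta p=0,\qquad|\nabla p(x)|\leq|x|^2,\qquad p(\partial)p=\frac{k^2}{100}\geq2c_0n^2.\ee

Let $\delta\in(0,1/8)$ be a universal constant, to be chosen below. For $X=(x,\xi)$ and $\eta=\xi-\nabla p(x)$, set
$$ F(X)=\big(|\eta|^2+p(\eta)+|\eta|^4\big)\,\Theta(X),\qquad\Theta(X)=\Big(\frac{\sin\delta|X|}{\delta|X|}\Big)^8.$$
Since $|p(\eta)|\leq|\eta|^3/3$, the first factor lies between $0$ and $C(1+|X|)^8$. Hence $0\leq F\leq C\delta^{-8}$. By the finite propagation speed for the wave equation, the Fourier transform of $\sin(\delta|X|)/|X|$ is supported in the ball of radius $\delta$. That of $F$ is thus supported in the unit ball. Bernstein's inequality gives $N_{j,I}(F)\leq C\delta^{-8}$ for every $j\geq0$.

Let $\chi>0$ be such that $\chi^2$ is the centered Gaussian density of covariance $(c_0n)^{-1}I$, and let $\psi=e^{ip/h}\chi$. Since $p$ is homogeneous of degree $3$,
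$$ \psi(x+hy/2)\overline{\psi(x-hy/2)}=\chi(x)^2\,e^{iy\cdot\nabla p(x)}\,e^{h^2\omega(y)},\qquad\omega(y)=\frac i4p(y)-\frac{c_0n}8|y|^2.$$
Set $F_x(\eta)=F(x,\nabla p(x)+\eta)$. By (\ref{2.1}),
$$\langle Op_h^{weyl}(F)\psi,\psi\rangle=\int\chi(x)^2\,\big(e^{h^2\omega(-i\partial)}F_x\big)(0)\,dx .$$
The functions $F_x$ are uniformly bounded and have their spectrum in the unit ball. We may therefore cut off the multiplier $e^{h^2\omega}$ near this ball and expand it in $h^2$, with a remainder $O_n(h^4)$ uniform in $x$. Here $\omega(-i\partial)=\frac{c_0n}8\Delta-\frac14p(\partial)$.

The Taylor polynomial of degree $3$ of $F_x$ at $0$ is
$$\Theta(x,\nabla p(x))\,(|\eta|^2+p(\eta))+|\eta|^2\lambda_x(\eta),$$
where $\lambda_x$ is linear. The last term does not contribute, since $p(\partial)(|\eta|^2\lambda_x)=\lambda_x(\partial)\Delta p=0$. Thus
$$ \langle Op_h^{weyl}(F)\psi,\psi\rangle=\frac{h^2}4\big(c_0n^2-p(\partial)p\big)\int\chi(x)^2\,\Theta(x,\nabla p(x))\,dx+O_n(h^4).$$
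As $\int|x|^2\chi^2=1/c_0$, at least half of the mass of $\chi^2$ lies in $\{|x|^2\leq2/c_0\}$. On this set, $|(x,\nabla p(x))|$ is universally bounded. We choose $\delta$ so that $\Theta(x,\nabla p(x))\geq1/2$ there. By (\ref{8.1}),
$$\langle Op_h^{weyl}(F)\psi,\psi\rangle\leq-\frac{c_0}{16}n^2h^2+O_n(h^4).$$
It remains to divide $F$ by a universal constant. \carre

\section{Approximation by probability measures.}\label{s9}

The Husimi function $H_{h/2}W_\psi$ is a probability density, but it reproduces Weyl expectations only up to $O(h)$. The correction used in \cite{KL} reduces the error to $O(h^2)$, as (\ref{3.0}) shows, and gives a signed density. The dual form of Theorem \ref{t1.3} says that positivity can be restored at a cost $O(n^2h^2)$, for every state.

\begin{theo}\label{t9.1}
Let $\psi\in{\cal S}(\R^n)$ have norm $1$, let $h>0$, and let $Q$ be positive definite on $\R^{2n}$. There is a probability measure $\mu$ on $\R^{2n}$ such that, for every real $F\in C_c^\infty(\R^{2n})$,
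$$ \Big|\big\langle Op_h^{AW}\big(F-\tfrac h4\Delta F\big)\psi,\psi\big\rangle-\int F\,d\mu\Big|\leq K(h\Tr Q)^2N_{4,Q}(F).$$
\end{theo}

{\it Proof.} Denote the scalar product by $L(F)$, and set $\theta=K(h\Tr Q)^2$. Applying (\ref{1.4}) to $\sup F-F$ gives $L(F)\leq\sup F+\theta N_{4,Q}(F)$. Regard $L$ as a linear form on the diagonal of $C_c^\infty\times C_c^\infty$, dominated by the sublinear function $\sup F_1+\theta N_{4,Q}(F_2)$. The Hahn-Banach theorem gives $L=L_1+L_2$, with $L_1(F)\leq\sup F$ and $|L_2(F)|\leq\theta N_{4,Q}(F)$. Thus $L_1$ is a positive measure $\mu$ of mass at most $1$. If $F_R=F(\cdot/R)$, where $0\leq F\leq1$ and $F(0)=1$, then $L(F_R)\to1$ and $N_{4,Q}(F_R)\to0$ as $R\to\infty$. Hence $\mu$ has mass $1$. \carre

\end{document}
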